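# Compact homogeneous CR hypersurfaces with arbitrary Levi form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the CR structures of codimension one which are invariant under a transitive compact Lie group, with no assumption on the Levi form. This covers all simply connected compact homogeneous CR hypersurfaces. They form three classes:

a) bundles of odd-dimensional tori over flag manifolds;

b) a class attached to a simple root, in which a root vector is twisted by a toral element;

c) bundles of complex tori over hypersurface orbits in spherical varieties of rank one.

The finitely non-degenerate ones are classified up to CR equivalence, and their connected automorphism groups are determined. In the Levi non-degenerate case this group is non-compact only for the hyperquadrics, which answers a question of Alekseevsky and Spiro. We also prove that a finitely non-degenerate compact homogeneous CR manifold, of any codimension, has order of non-degeneracy at most two.

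## 1. Introduction

A *CR structure* on a connected manifold $M$ consists of a distribution $\mathcal D$ and a complex structure on $\mathcal D$ whose eigendistribution $\mathcal D^{01}$ is involutive. If $\mathcal D$ has codimension one, we call $M$ a *CR hypersurface*. We call $M$ *homogeneous* if a connected Lie group $A$ acts transitively on it by CR transformations.

The structure on $M=A/A_o$ is then encoded by its *CR algebra* $\mathfrak q\subset\mathfrak a^{\mathbb C}$, the preimage of $\mathcal D^{01}_o$. The higher Levi kernels correspond to the sequence
$$\mathfrak q^0=\mathfrak q,\qquad \mathfrak q^{k+1}=\{X\in\mathfrak q^k:\ [X,\bar{\mathfrak q}]\subset \mathfrak q^k+\bar{\mathfrak q}\}.$$
The manifold is *finitely non-degenerate* if $\mathfrak q^k=\mathfrak q\cap\bar{\mathfrak q}$ for some $k$, and the least such $k$ is its *order* [11]. Order one means Levi non-degenerate.

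The basic compact examples are the homogeneous circle bundles over flag manifolds and the Morimoto–Nagano spaces [20]. The latter are the sphere bundles in the tangent bundle of a compact rank one symmetric space.

Building on the work of Azad, Huckleberry and Richthofer [5], Alekseevsky and Spiro classified the simply connected compact homogeneous CR hypersurfaces which are *Levi non-degenerate*. They did so equivariantly in [2] and up to CR equivalence in [3]. In [3] they left open which of these manifolds have a non-compact automorphism group.

For degenerate Levi forms, the closest results known to us are the following.

- Gilligan and Huckleberry [12] developed the anticanonical fibration in general, and described its projective base in codimension at most two.
- Charbonnel and Ounaïes Khalgui [10] classified the invariant CR structures of maximal rank on compact Lie groups.
- Closed orbits of real forms in flag manifolds were classified in [4], [17]. Their order is at most two when it is finite [16], while non-compact homogeneous examples of every order exist [15], [16].

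The aim of this paper is to remove the hypothesis on the Levi form from the classification. We now describe the results. In §2 we extend the bound of [16] to all compact homogeneous CR manifolds.

**Theorem 1.1.** *For every compact homogeneous CR manifold, of any codimension, $\mathfrak q^3=\mathfrak q^2$. In particular, if it is finitely non-degenerate, its order is at most two.*

The classification needs some notation. Let $G$ be a compact connected Lie group, with Cartan subalgebra $\mathfrak t$, simple roots $S$, and root vectors normalized by $\bar E_\alpha=-E_{-\alpha}$. For $\Pi\subset S$ write the corresponding parabolic subalgebra as
$$\mathfrak p_\Pi=\mathfrak s_\Pi+\mathfrak z_\Pi^{\mathbb C}+\mathfrak n_\Pi .$$
Here $\mathfrak s_\Pi$ is semisimple with simple roots $\Pi$, $\mathfrak z_\Pi\subset\mathfrak t$ is the common kernel of $\Pi$, and $\mathfrak n_\Pi$ is the sum of the remaining positive root spaces.

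A non-zero real linear form $\vartheta$ on $i\mathfrak t$, orthogonal to $\Pi$, is a character of $\mathfrak p_\Pi$. Its kernel $\mathfrak q(\Pi,\vartheta)$ is called *standard*.

A *spherical root* is a combination $\gamma$ of simple roots as in Table 1, with Bourbaki's numbering on its support $S_\gamma$. The table also gives a subalgebra $\mathfrak f\subset\mathfrak s_{S_\gamma}$.

**Table 1**

| n° | $S_\gamma$ | $\gamma$ | $\mathfrak f$ | $N$ |
|---|---|---|---|---|
| 1 | $A_r$, $r\ge1$ | $\alpha_1+\dots+\alpha_r$ | $\mathfrak{gl}_r$ | $\mathbb CP^r$ |
| 2 | $B_r$, $r\ge2$ | $\alpha_1+\dots+\alpha_r$ | $\mathfrak{so}_{2r}$ | $S^{2r}$ |
| 2′ | as in 2 | as in 2 | $\mathfrak{gl}_r+\Lambda^2\mathbb C^r\subset\mathfrak{so}_{2r}$ | |
| 3 | $C_r$, $r\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ | $\mathfrak{sl}_2+\mathfrak{sp}_{2r-2}$ | $\mathbb HP^{r-1}$ |
| 3′ | as in 3 | as in 3 | (Borel of $\mathfrak{sl}_2$) $+\,\mathfrak{sp}_{2r-2}$ | |
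| 4 | $A_1+A_1$ | $\alpha_1+\alpha_1'$ | $\mathfrak{so}_3$ | $S^3$ |
| 5 | $A_3$ | $\alpha_1+2\alpha_2+\alpha_3$ | $\mathfrak{so}_5$ | $S^5$ |
| 6 | $D_r$, $r\ge4$ | $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ | $\mathfrak{so}_{2r-1}$ | $S^{2r-1}$ |
| 7 | $F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\mathfrak{so}_9$ | $\mathbb OP^2$ |
| 8 | $B_3$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\mathfrak g_2$ | $S^7$ |
| 9 | $G_2$ | $2\alpha_1+\alpha_2$ | $\mathfrak{sl}_3$ | $S^6$ |
| 10 | $G_2$ | $\alpha_1+\alpha_2$ | $\mathfrak{gl}_2+\mathfrak u_2+\mathfrak u_3$ | |

In row 10, $\mathfrak{gl}_2+\mathfrak u_1+\mathfrak u_2+\mathfrak u_3$ is the parabolic subalgebra graded by the coefficient of the short root $\alpha_1$.

The conjugates of $\mathfrak f$ form a variety $X_0$. The hypersurface orbits of the compact form of $\mathfrak s_{S_\gamma}$ in $X_0$ form a one-parameter family (Lemma 3.3). We label them, once for each row, by $t\in(0,1)$, and choose a point $\mathfrak f_t$ in each. For $S_\gamma=\{\alpha\}$ we take $\mathfrak f_t=\mathbb C(E_\alpha+tE_{-\alpha})$. When $N$ is listed, these orbits are, up to covering, the Morimoto–Nagano spaces in $TN$. Let $\mathfrak y$ be the center of $\mathfrak f_t\cap\mathfrak g$ in rows 1, 2′, 3′, 10, and let $\mathfrak y=0$ in the other rows.

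A pair $(\Pi,\gamma)$ is *admissible* if $\Pi\subset S\cap\gamma^\perp$ and $\Pi\cap S_\gamma=S_\gamma\cap\gamma^\perp$. In rows 2′ and 3′ the second condition is modified by removing $\alpha_r$, respectively $\alpha_1$, from its right side. Put $I=\Pi\cup S_\gamma$ and $\Pi_1=\Pi\setminus S_\gamma$. Then $\Pi_1\perp S_\gamma$, and we obtain a subalgebra
$$\mathfrak h_t(\Pi,\gamma)=\mathfrak f_t+\mathfrak s_{\Pi_1}+\mathfrak z_I^{\mathbb C}+\mathfrak n_I. \tag{1.1}$$

The following theorem is proved in §3 and §4.

**Theorem 1.2.** *Up to $\operatorname{Ad}_G$, the subalgebras $\mathfrak q\subset\mathfrak g^{\mathbb C}$ for which $\mathfrak q+\bar{\mathfrak q}$ is a hyperplane are exactly the following, where $\mathfrak v$ denotes a complex subspace.*

a) *$\mathfrak q=\mathfrak s_\Pi+\mathfrak n_\Pi+\mathfrak v$, where $\mathfrak v+\bar{\mathfrak v}$ is a hyperplane of $\mathfrak z_\Pi^{\mathbb C}$.*

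b) *$\mathfrak q=\mathfrak s_\Pi+\mathfrak n_I+\mathfrak v+\mathbb C(E_\alpha+tE_{-\alpha}+w)$, where $\alpha\in S$ is orthogonal to $\Pi$, $I=\Pi\cup\{\alpha\}$, $\mathfrak v+\bar{\mathfrak v}=\mathfrak z_I^{\mathbb C}$ and $w\in\mathfrak z_I^{\mathbb C}$. Either $0<t<1$, or $t=0$ and $w\notin\mathfrak v$.*

c) *$\mathfrak q=[\mathfrak f_t,\mathfrak f_t]+\mathfrak s_{\Pi_1}+\mathfrak n_I+\mathfrak v$, where $(\Pi,\gamma)$ is admissible, $\gamma\notin S$, $0<t<1$ and $\mathfrak v+\bar{\mathfrak v}=(\mathfrak y+\mathfrak z_I)^{\mathbb C}$.*

*Let $\vartheta$ be the real form, orthogonal to $\Pi$, which defines the hyperplane in* a). *Put $\vartheta=\alpha$ in* b) *and $\vartheta=\gamma$ in* c). *Then:*

1. *The class and all the data are invariants of $\mathfrak q$, except that $w$ is determined modulo $\mathfrak v$ and up to sign ($t>0$) or a unimodular factor ($t=0$).*
2. *$\mathfrak q$ is the CR algebra of a manifold $G/L$ if and only if $\mathfrak v\cap\mathfrak g$ generates a closed subgroup. Then $L$ may be any closed subgroup with Lie algebra $\mathfrak q\cap\mathfrak g$ which normalizes $\mathfrak q$.*
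3. *Up to order, the numbers of positive and negative Levi eigenvalues are the numbers of positive roots $\beta$ with $(\vartheta,\beta)>0$ and with $(\vartheta,\beta)<0$.*
4. *$\mathfrak q$ is finitely non-degenerate if and only if it equals $\mathfrak q(\Pi,\vartheta)$ or $\mathfrak h_t(\Pi,\vartheta)$, with $\Pi=S\cap\vartheta^\perp$. It is Levi non-degenerate if and only if, in addition, all roots orthogonal to $\vartheta$ lie in the span of $\Pi$.*

Every simply connected compact homogeneous manifold has a transitive compact subgroup [19]. So Theorem 1.2 lists all simply connected compact homogeneous CR hypersurfaces. It is the analogue of Wang's theorem [24] in codimension zero. For trivial $L$, classes a) and b) are those of [10].

When $\Pi=S\cap\vartheta^\perp$ we write simply $\mathfrak q(\vartheta)$ and $\mathfrak h_t(\gamma)$. In §5 we drop all assumptions on the group and on $\pi_1(M)$.

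**Theorem 1.3.** *Let $M=A/A_o$ be a compact homogeneous CR hypersurface which is not Levi flat. Then $M$ is locally the product of some $\mathbb C^k$ with the germ defined by $\mathfrak q(\vartheta)$ or $\mathfrak h_t(\gamma)$, for a compact semisimple Lie algebra $\mathfrak g$. If $M$ is finitely non-degenerate, then a compact semisimple subgroup of $A$ is transitive, and $\pi_1(M)$ is finite.*

For Levi non-degenerate $M$, the existence of a compact transitive subgroup is known from [5], [22].

Now let $\mathfrak g$ be semisimple, and let $\vartheta$ or $\gamma$ have a non-zero component in each simple ideal. We obtain two families of simply connected manifolds:

- $M(\mathfrak g,\vartheta)$, with CR algebra $\mathfrak q(\vartheta)$, where $\vartheta$ is a primitive integral weight, not necessarily dominant;
- $M_t(\mathfrak g,\gamma)$, with CR algebra $\mathfrak h_t(\gamma)$.

The first is the unit circle bundle of the line bundle of weight $\vartheta$ over the flag manifold $F=G^{\mathbb C}/P_{S\cap\vartheta^\perp}$.

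Call the data *maximal* if no component of $\vartheta$ (or $\gamma$) is a multiple of $\omega_1$ in $C_n$ ($n\geq2$), of $\omega_n$ in $B_n$ ($n\ge3$), or of $\omega_1$ in $G_2$. For $\gamma$, this excludes only rows 8 and 9 with $S_\gamma=S$. The last two theorems are proved in §6.

**Theorem 1.4.** *A simply connected, finitely non-degenerate, compact homogeneous CR hypersurface is CR equivalent to some $M(\mathfrak g,\vartheta)$ or $M_t(\mathfrak g,\gamma)$ with maximal data. Two such manifolds are CR equivalent if and only if they belong to the same family and an isomorphism of Dynkin diagrams takes $\vartheta$ to $\pm\vartheta'$, respectively takes $\gamma$ to $\gamma'$, with $t=t'$.*

**Theorem 1.5.** *For maximal data, $\operatorname{Aut}^0M_t(\mathfrak g,\gamma)=G$ and $\operatorname{Aut}^0M(\mathfrak g,\vartheta)=G\cdot S^1$, where $G$ is the effective group with Lie algebra $\mathfrak g$. The only exceptions are those of Table 2. In each of them, $M$ is the closed orbit of $\mathfrak{aut}(M)$ in the indicated flag manifold.*

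**Table 2**

| $\mathfrak{aut}(M)$ | flag manifold | $\mathfrak g$ | $\vartheta$ | Levi nullity |
|---|---|---|---|---|
| $\mathfrak{su}(p,q)$, $p\ge q\geq 1$, $p\ge2$ | $\mathbb CP^{p+q-1}$ | $A_{p-1}+A_{q-1}$ | $\omega_1-\omega_1'$ | $0$ |
| $\mathfrak{su}(1,n)$ | $Gr_k(\mathbb C^{n+1})$, $1<k<n$ | $A_{n-1}$ | $\omega_k-\omega_{k-1}$ | $(k-1)(n-k)$ |
| $\mathfrak{so}(2,2m)$, $m\ge3$ | $SO_{2m+2}/U_{m+1}$ | $D_m$ | $\omega_m-\omega_{m-1}$ | $\binom{m-1}{2}$ |
| $\mathfrak{so}^*(2n)$, $n\ge5$ | quadric $Q^{2n-2}$ | $A_{n-1}$ | $\omega_1-\omega_{n-1}$ | $1$ |

For $q=1$ the primed terms are omitted. These closed orbits belong to the class studied in [4], [17]; the point is that there are no other examples. Only the first row, the hyperquadrics, is Levi non-degenerate. This answers the question of [3].

We end with three remarks.

- Theorem 1.1 is sharp. For instance, row 10 of Table 1 gives pairwise inequivalent structures of order two on $G_2/T^1$, with Levi signature $(4,1)$ and nullity one.
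- Row 9 gives non-standard Levi non-degenerate $G_2$-invariant structures on $G_2/SU_2$. These are missing from Theorem 1.3(1) of the arXiv version of [2], although the same CR manifolds occur there with the group $SO_7$.
- Manifolds which are not finitely non-degenerate may have infinite-dimensional automorphism groups. For them our results are the equivariant classification (Theorem 1.2) and the local one (Theorem 1.3). We do not decide their global non-equivariant equivalence.

## 2. CR algebras and the order of non-degeneracy

### 2.1 Basic facts

Let $\mathfrak a$ be a real Lie algebra and $\mathfrak q\subset\mathfrak a^{\mathbb C}$ a complex subalgebra. The local $A$-orbit of the origin in the local quotient $A^{\mathbb C}/Q$ is a CR germ of codimension
$$c(\mathfrak q)=\operatorname{codim}_{\mathbb C}(\mathfrak q+\bar{\mathfrak q})=\operatorname{codim}_{\mathbb R}(\mathfrak a+\mathfrak q).$$
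If $\mathfrak k\subset\mathfrak a$ is a subalgebra with $\mathfrak k+(\mathfrak q\cap\mathfrak a)=\mathfrak a$, then $\mathfrak q\cap\mathfrak k^{\mathbb C}$ defines the same germ. For subalgebras $\mathfrak q\subset\mathfrak h$, the second expression for $c$ gives
$$c(\mathfrak q)=c(\mathfrak h)+\operatorname{codim}_{\mathbb R}\big(\text{image of }\mathfrak h\cap\mathfrak a\text{ in }\mathfrak h/\mathfrak q\big).\tag{2.1}$$
If $c(\mathfrak q)=c(\mathfrak h)$, the germ of $\mathfrak q$ is the preimage of that of $\mathfrak h$ under a holomorphic submersion. It is therefore its product with $\mathbb C^k$.

There is a largest subalgebra $\hat{\mathfrak q}$ with $\mathfrak q\subset\hat{\mathfrak q}\subset\mathfrak q+\bar{\mathfrak q}$. The germ is finitely non-degenerate if and only if $\hat{\mathfrak q}=\mathfrak q$ ([11], [18]).

We write $N(\mathfrak q)$ for the normalizer in $\mathfrak a^{\mathbb C}$. If $A_o$ is connected, the $A$-invariant infinitesimal CR automorphisms of $A/A_o$ correspond to $(N(\mathfrak q)\cap\mathfrak a)/\mathfrak a_o$.

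### 2.2 Proof of Theorem 1.1

Put $\mathfrak d=\mathfrak q+\bar{\mathfrak q}$ and $\mathfrak c=\{X\in\mathfrak d:[X,\mathfrak d]\subset\mathfrak d\}$. This is a subalgebra. Since $\mathfrak q$ and $\bar{\mathfrak q}$ are subalgebras, $\mathfrak c\cap\mathfrak q=\mathfrak q^1$ and $\mathfrak c=\mathfrak q^1+\bar{\mathfrak q}^1$.

Let $W=\mathfrak c+\bar{\mathfrak q}=\mathfrak q^1+\bar{\mathfrak q}$, and let $\mathfrak e$ be the normalizer of $W$ in $\mathfrak c$. Then $\mathfrak e\cap\mathfrak q=\mathfrak q^2$ and $\bar{\mathfrak q}^1\subset\mathfrak e$. Hence
$$\mathfrak e=\mathfrak q^2+\bar{\mathfrak q}^1,\qquad \mathfrak j:=\mathfrak e\cap\bar{\mathfrak e}=\mathfrak q^2+\bar{\mathfrak q}^2 .$$

The subspaces $U'$ with $U'\cap\mathfrak c=\mathfrak e$ and $U'+\mathfrak c=W$ form a complex affine space $\mathcal A$. One of its points is
$$U=\mathfrak e+\bar{\mathfrak q}=\mathfrak q^2+\bar{\mathfrak q}.$$
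Let $A'\subset A$ be the closed subgroup preserving $\mathfrak e$, $\mathfrak c$ and $W$. It acts holomorphically on $\mathcal A$ and contains $A_o$, which fixes $U$. As $A'/A_o$ is closed in $M$, the orbit $A'\cdot U$ is compact.

The real algebra $\mathfrak j\cap\mathfrak a$ generates a subgroup $J\subset A'$. The algebra $\bar{\mathfrak q}^2$ normalizes $U$, because it lies in both $\mathfrak e$ and $\bar{\mathfrak q}$. Moreover $\mathfrak j=(\mathfrak j\cap\mathfrak a)+\bar{\mathfrak q}^2$. So the tangent space of $J\cdot U$ at $U$ is the complex subspace $\mathfrak j\cdot U$, and $J\cdot U$ is an immersed complex submanifold of $\mathcal A$.

Choose $g\in A'$ such that $gU$ has maximal Euclidean norm in $A'\cdot U$. The squared norm is strictly plurisubharmonic and attains a maximum on the complex manifold $gJ\cdot U$. That manifold is therefore a point. Thus $\mathfrak j$ normalizes $U$, which gives $[\mathfrak q^2,\bar{\mathfrak q}]\subset\mathfrak q^2+\bar{\mathfrak q}$. ∎

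## 3. The model algebras

In §3 and §4 the group $G$ is compact, and $\mathcal B$ is an invariant scalar product on $\mathfrak g$, extended bilinearly.

An algebraic subalgebra with $c=0$ is parabolic, since the corresponding $G$-orbit is both open and compact. If $\mathfrak q$ is normalized by a parabolic subalgebra, then $G^{\mathbb C}=GP$ shows that all conjugates of $\mathfrak q$ are $G$-conjugate. This applies in particular whenever $c(\mathfrak q)=0$.

### 3.1 Standard algebras

If $c(\mathfrak q)=1$, then $\mathfrak q+\bar{\mathfrak q}=Z^\perp$ for some $Z\in\mathfrak g$, unique up to scale. It plays the role of the contact element of [2]. The Levi form is $i\mathcal B(Z,[X,\bar Y])$. The real 2-form $\mathcal B(Z,[X,Y])$ on $Z^\perp$ has kernel $C_{\mathfrak g}(Z)\cap Z^\perp$. Hence
$$\operatorname{rank}(\text{Levi form})=\tfrac12\dim \operatorname{Ad}_GZ. \tag{3.1}$$

**Lemma 3.1.** *For $\mathfrak q=\mathfrak q(\Pi,\vartheta)$, the element $Z$ is dual to a multiple of $i\vartheta$. The Levi form is diagonal on the root vectors $E_\beta\in\mathfrak n_\Pi$, with entries proportional to $(\vartheta,\beta)$. Moreover $\hat{\mathfrak q}=\mathfrak q(S\cap\vartheta^\perp,\vartheta)$.*

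*Proof.* The first two claims are immediate, as is $\hat{\mathfrak q}\supset\mathfrak q(S\cap\vartheta^\perp,\vartheta)$. The algebra $\hat{\mathfrak q}$ is $\mathfrak t$-invariant, so $\hat{\mathfrak q}+\mathfrak t^{\mathbb C}=\mathfrak p_{\Pi'}$ for some $\Pi'$. For $\alpha\in\Pi'$ we have $[E_\alpha,E_{-\alpha}]\in\hat{\mathfrak q}\subset Z^\perp$, hence $\alpha\perp\vartheta$. ∎

### 3.2 Algebras of rank one

Let $\mathfrak h(\Pi,\gamma)$ be given by (1.1), with $\mathfrak f$ in place of $\mathfrak f_t$. We use the following known theorem.

**Theorem 3.2** (Akhiezer [1], Huckleberry–Snow [13], Brion [9]). *A self-normalizing subalgebra $\mathfrak h\subset\mathfrak g^{\mathbb C}$ with $c(\mathfrak h)=1$ is conjugate to $\mathfrak h(\Pi,\gamma)$ for a unique admissible pair.*

*Conversely, $\mathfrak h(\Pi,\gamma)$ is self-normalizing, and its conjugacy class is $X=G^{\mathbb C}\times_{P_I}X_0$. It has a smooth projective equivariant completion $\bar X=X\cup Y$, where $Y\cong G^{\mathbb C}/P_\Pi$ is a divisor. The algebra $\mathfrak p_\Pi$ acts on the normal line of $Y$ by a non-zero multiple of $\gamma$.*

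To match this with the references, note that a real hypersurface is coisotropic in any Kähler completion. So the conjugacy class of $\mathfrak h$ is spherical, and its rank equals the cohomogeneity, which is one ([8], [14]). The theorem is then the classification of wonderful varieties of rank one. See [7, §1.1.6] for the pairs $(\Pi,\gamma)$ and [23] for the subgroups.

**Lemma 3.3.**

1. *$\bar X/G$ is a closed interval. Its ends are $Y$ and an orbit $\Sigma\subset X$ of codimension at least two. All other orbits are principal hypersurfaces, and they are represented by the algebras $\mathfrak h_t(\Pi,\gamma)$.*
2. *The Levi form of $\mathfrak h_t(\Pi,\gamma)$ has the same rank and signature as that of $\mathfrak q(\Pi,\gamma)$.*
3. *$\mathfrak h_t(\Pi,\gamma)$ is finitely non-degenerate if and only if $\Pi=S\cap\gamma^\perp$.*

*Proof.* (1) The stabilizer in $G$ of a point of $Y$ is transitive on the normal circle. So $G$ has cohomogeneity one, $Y$ is a singular orbit, and the orbit space is an interval. The projective manifold $\bar X$ is unirational, hence simply connected. Every hypersurface orbit is therefore two-sided, and so principal. Finally, $X=G\times_{G\cap P_I}X_0$ identifies the orbit spaces of $X$ and $X_0$.

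(2) Evaluation maps $\mathfrak g^{\mathbb C}$ onto each fiber of the logarithmic tangent bundle $T\bar X(-\log Y)$. Its kernel $\mathfrak h_x$ therefore depends continuously on $x\in\bar X$. For $x\in X$ it is the isotropy algebra. For $x\in Y$ it is a $G$-conjugate of $\mathfrak q(\Pi,\gamma)$. Thus $c(\mathfrak h_x)=1$ off $\Sigma$, and the line $\mathbb RZ_x$ is continuous there.

Fix $x\in X\setminus\Sigma$ and put $Z=Z_x$. Since $\operatorname{Ad}\exp(isZ)$ preserves $\mathcal B$ and fixes $Z$, the same real vector $Z$ is orthogonal to the isotropy algebras along the curve $\exp(isZ)x$. This curve is transversal to $Gx$, because $\operatorname{Im}\mathcal B(Z,\cdot)$ vanishes on $\mathfrak g+\mathfrak h_x$ but not on $iZ$.

So the conjugacy class of $\mathbb RZ_x$ is locally constant on $X\setminus\Sigma$. By continuity it is constant on the connected set $\bar X\setminus\Sigma$. By (3.1) the Levi rank is constant there, and hence so is the signature.

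(3) Put $\Pi^*=S\cap\gamma^\perp$. If $\Pi\neq\Pi^*$, then (1.1) and Table 1 show that $\mathfrak h_t(\Pi,\gamma)$ is properly contained in a conjugate of $\mathfrak h(\Pi^*,\gamma)$. That conjugate has $c\le1$, and $c\neq0$ by (1). So $\mathfrak h_t(\Pi,\gamma)$ is degenerate.

Conversely, suppose that $\mathfrak h_t(\Pi,\gamma)$ is properly contained in a subalgebra $\mathfrak k$ with $c(\mathfrak k)=1$. No conjugate of $\mathfrak k$ has $c=0$, by the remark opening this section. Hence for every $x\in X\setminus\Sigma$ there is a conjugate $\mathfrak k_x$ with
$$\mathfrak h_x\subsetneq\mathfrak k_x\subset\mathfrak h_x+\bar{\mathfrak h}_x.$$
Let $x$ tend to $Y$ and take a limit in the Grassmannian. This shows that $\mathfrak q(\Pi,\gamma)$ is degenerate, so $\Pi\ne\Pi^*$ by Lemma 3.1. ∎

**Lemma 3.4.** *If $\gamma\notin S$, then $\mathfrak f_t=[\mathfrak f_t,\mathfrak f_t]\oplus\mathfrak y^{\mathbb C}$.*

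*Proof.* Outside rows 1, 2′, 3′, 10, the algebra $\mathfrak f$ is semisimple. In these four rows, $\mathfrak f/[\mathfrak f,\mathfrak f]$ is one-dimensional and the normalizer of $\mathfrak f$ is connected.

In row 1, $X_0=T\mathbb CP^r$. In the other three, $\mathfrak f$ contains a Levi factor of a maximal parabolic subalgebra, and $X_0$ fibers over the corresponding flag manifold with fiber the quotient of the two nilradicals. So $X_0=G_0\times_{K_0}V$, with $G_0$ compact and $(K_0,V)$ locally equal, in the four rows, to
$$(U_r,\mathbb C^r),\qquad (U_r,\mathbb C^r),\qquad (U_1\times Sp_{r-1},\mathbb H^{r-1}),\qquad (U_2,\mathbb C^2).$$
Since $r\geq2$, the derived group of $K_0$ is transitive on the spheres of $V$. The stabilizer of a vector $v\neq0$ has one-dimensional center, and the character of $\mathfrak f$ is therefore non-zero on it. The weight of this center on the associated homogeneous line bundle is constant along $\mathbb Rv$. So the character of $\mathfrak f_t$ is non-zero on $\mathfrak y$. ∎

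## 4. Classification for compact groups

As in the anticanonical fibration of [5], [12], we study $\mathfrak q$ through its normalizer.

**Lemma 4.1.** *If $c(\mathfrak q)\le1$ and $\mathfrak h=N(\mathfrak q)$, then $[\mathfrak h,\mathfrak h]\subset\mathfrak q$.*

*Proof.* The image $\mathfrak k$ of $\mathfrak h\cap\mathfrak g$ in $\mathfrak h/\mathfrak q$ is a compact Lie algebra. By (2.1) it has real codimension at most one. So $\mathfrak h/\mathfrak q=\mathfrak k+i\mathfrak k$, and $\mathfrak k\cap i\mathfrak k$ is an ideal of codimension at most one in $\mathfrak k$. This ideal is both complex and compact, hence abelian, hence central in $\mathfrak k$. Therefore $\mathfrak k$ and $\mathfrak h/\mathfrak q$ are abelian. ∎

*Proof of Theorem 1.2.* Let $c(\mathfrak q)=1$. The algebra $\mathfrak h=N(\mathfrak q)$ is algebraic. If $c(\mathfrak h)=0$, we may assume $\mathfrak h=\mathfrak p_\Pi$, and Lemma 4.1 gives a).

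From now on let $c(\mathfrak h)=1$. By (2.1),
$$\mathfrak h=\mathfrak q+(\mathfrak h\cap\mathfrak g).\tag{4.1}$$
Put $\mathfrak h'=N(\mathfrak h)$, and let $H\subset H'$ be the corresponding connected algebraic groups.

*Case $c(\mathfrak h')=1$.* By (2.1), the compact group $H'\cap G$ maps onto the linear algebraic group $H'/H$, which must then be trivial. So $\mathfrak h$ is self-normalizing. By Theorem 3.2 and Lemma 3.3 we may assume $\mathfrak h=\mathfrak h_t(\Pi,\gamma)$.

*Case $c(\mathfrak h')=0$.* We may assume $\mathfrak h'=\mathfrak p_\Pi$. By Lemma 4.1, $H'/H$ is an algebraic torus. By (2.1) it has a compact subgroup of real codimension one, so it is $\mathbb C^*$. Thus $\mathfrak h=\mathfrak q(\Pi,\vartheta)$ for some $\vartheta$.

For $\alpha\in S\setminus\Pi$, the vector $E_\alpha$ lies in $[\mathfrak h,\mathfrak h]$ unless $\alpha$ is proportional to $\vartheta$. These vectors generate $\mathfrak n_\Pi$ as an ideal of $\mathfrak p_\Pi$. If all of them were in $[\mathfrak h,\mathfrak h]$, then $\mathfrak q$ would contain $[\mathfrak p_\Pi,\mathfrak p_\Pi]$ and be normalized by $\mathfrak p_\Pi$. This contradicts $N(\mathfrak q)=\mathfrak h$. So we may take $\vartheta=\alpha\in S$, with $\alpha\perp\Pi$. Then $\mathfrak h$ has the form (1.1), with $\gamma=\alpha$ and $\mathfrak f_0=\mathbb CE_\alpha$.

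In both cases $\mathfrak z_I$ has no zero weight on $\mathfrak n_I$, and $\mathfrak p_I\cap\mathfrak g$ lies in the Levi factor. Hence
$$[\mathfrak h,\mathfrak h]=[\mathfrak f_t,\mathfrak f_t]+\mathfrak s_{\Pi_1}+\mathfrak n_I,\qquad \mathfrak h\cap\mathfrak g=(\mathfrak f_t\cap\mathfrak g)+(\mathfrak s_{\Pi_1}\cap\mathfrak g)+\mathfrak z_I .$$

Suppose $\gamma\notin S$. By Lemma 3.4, $\mathfrak q=[\mathfrak h,\mathfrak h]+\mathfrak v$ with $\mathfrak v\subset(\mathfrak y+\mathfrak z_I)^{\mathbb C}$. Condition (4.1) says that $\mathfrak v+\bar{\mathfrak v}$ is this whole space. This is c).

Suppose $\gamma=\alpha\in S$. Then $\mathfrak f_t\cap\mathfrak g=0$. Condition (4.1) says that $\mathfrak q$ contains an element $E_\alpha+tE_{-\alpha}+w$, and that $\mathfrak v=\mathfrak q\cap\mathfrak z_I^{\mathbb C}$ satisfies $\mathfrak v+\bar{\mathfrak v}=\mathfrak z_I^{\mathbb C}$. If $t=0$, then $w\notin\mathfrak v$, since otherwise $\mathfrak p_\Pi$ would normalize $\mathfrak q$. This is b).

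Conversely, each listed subspace lies between $[\mathfrak h,\mathfrak h]$ and the corresponding $\mathfrak h$. So it is a subalgebra, and it has $c=1$ by (2.1). It remains to prove the four statements.

(1) For a listed $\mathfrak q$, Lemma 4.1 gives $[N(\mathfrak q),N(\mathfrak q)]\subset\mathfrak q\subset\mathfrak h\subset N(\mathfrak q)$. Hence $N(\mathfrak q)\subset N(\mathfrak h)$. Now $N(\mathfrak h)=\mathfrak h$, except in b) with $t=0$. There $N(\mathfrak h)=\mathfrak h+\mathbb C[E_\alpha,E_{-\alpha}]$, and the last summand does not normalize $\mathfrak q$, because $w\notin\mathfrak v$.

So $N(\mathfrak q)=\mathfrak h$ in all cases. This determines the class, $\Pi$, $\alpha$ or $\gamma$, and $t$.

The remaining freedom is the action of $N_G(\mathfrak h)$ on $\mathfrak h/[\mathfrak h,\mathfrak h]$. It is trivial in a). In b) and c) we have $N_G(\mathfrak h)\subset P_I$, so it is trivial on $\mathfrak z_I$. It is also trivial on $\mathfrak y$, by the connectedness noted in Lemma 3.4. The stabilizer of the line $\mathbb C(E_\alpha+tE_{-\alpha})$ in $SU_2$ acts on it by $\pm1$ if $t>0$, and by all unimodular scalars if $t=0$.

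(2) We have $\mathfrak q\cap\mathfrak g=([\mathfrak h,\mathfrak h]\cap\mathfrak g)\oplus(\mathfrak v\cap\mathfrak g)$. The first summand generates a closed subgroup, since $[\mathfrak h,\mathfrak h]$ is algebraic. It commutes with, and meets trivially, the Lie algebra $\mathfrak z_\Pi$, $\mathfrak z_I$ or $\mathfrak y+\mathfrak z_I$ of a closed torus, which contains the second summand. The claim follows.

(3), (4) In each case $\mathfrak q$ is contained in $\mathfrak q(\Pi,\vartheta)$ or in $\mathfrak h_t(\Pi,\vartheta)$, which also has $c=1$. Apply §2.1 and Lemmas 3.1 and 3.3. ∎

## 5. Arbitrary transitive groups

Let $M=A/A_o$ be a compact CR hypersurface, and put $\mathfrak h=N(\hat{\mathfrak q})$. Write
$$\mathfrak a=\mathfrak k+\mathfrak e+\mathfrak u+\mathfrak r .$$
Here $\mathfrak r$ is the radical, and $\mathfrak k+\mathfrak e+\mathfrak u$ is an Iwasawa decomposition of a Levi factor, with $\mathfrak e$ split abelian and $\mathfrak u$ nilpotent. The next lemma is in the spirit of the reduction to compact groups in [12].

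**Lemma 5.1.** *We have $\dim\mathfrak h/\hat{\mathfrak q}\le1$. For a suitable base point, $\mathfrak e+\mathfrak u+\mathfrak r\subset\mathfrak h$.*

*Proof.* If $X\in\mathfrak h\cap(\mathfrak q+\bar{\mathfrak q})$, then $\hat{\mathfrak q}+\mathbb CX$ is a subalgebra, so $X\in\hat{\mathfrak q}$. This proves the first claim. It also shows that $c(\mathfrak h)=0$ if $\mathfrak h\neq\hat{\mathfrak q}$.

The orbit $O=\operatorname{Ad}_A\hat{\mathfrak q}$ in the Grassmannian is compact. The solvable algebra $\mathfrak e+\mathfrak u+[\mathfrak a,\mathfrak r]$ acts on $\mathfrak a$ with real eigenvalues. Under a one-parameter group with real eigenvalues, every point of a projective space converges to a fixed point. Induction along a chain of subalgebras, each an ideal of codimension one in the next, gives a common fixed point in $O$. We take it as base point.

If $\mathfrak h=\hat{\mathfrak q}$, then $[\mathfrak r,\hat{\mathfrak q}]\subset[\mathfrak a,\mathfrak r]^{\mathbb C}\subset\hat{\mathfrak q}$, so $\mathfrak r\subset\mathfrak h$.

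Otherwise $O$ is open in the orbit of the complexified group, and so equals it. Thus $O$ is a projective variety. The radical has a fixed point on it by Borel's theorem. Being normal, it acts trivially. ∎

*Proof of Theorem 1.3.* Put $\hat{\mathfrak l}=\hat{\mathfrak q}\cap\mathfrak a$. We claim that $\mathfrak a=\mathfrak k+\hat{\mathfrak l}$. Lemma 5.1 gives $\mathfrak a=\mathfrak k+(\mathfrak h\cap\mathfrak a)$, so we may assume $\mathfrak h\ne\hat{\mathfrak q}$.

Then $\hat{\mathfrak l}$ has codimension one in $\mathfrak h\cap\mathfrak a$. The algebra $\mathfrak p=\mathfrak h\cap\mathfrak k^{\mathbb C}$ is algebraic with $c(\mathfrak p)=0$, so it is parabolic in $\mathfrak k^{\mathbb C}$.

Suppose the claim fails. Then $\mathfrak p\cap\mathfrak k\subset\hat{\mathfrak l}$. The character $\mathfrak p\to\mathfrak h/\hat{\mathfrak q}$ vanishes on a Levi factor, hence identically. Therefore $\mathfrak k^{\mathbb C}=\mathfrak p+\bar{\mathfrak p}\subset\mathfrak q+\bar{\mathfrak q}$. By dimension, $\mathfrak q+\bar{\mathfrak q}=(\mathfrak k+\hat{\mathfrak l})^{\mathbb C}$. Since $\hat{\mathfrak l}$ normalizes this space, it is a subalgebra. So $M$ is Levi flat, contrary to the hypothesis.

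By §2.1, $M$ is locally the product of $\mathbb C^k$ and the finitely non-degenerate germ of $\hat{\mathfrak q}\cap\mathfrak k^{\mathbb C}$. By Theorem 1.2(4) this algebra is $\mathfrak q(\vartheta)$ or $\mathfrak h_t(\gamma)$.

In the first case $\vartheta$ is non-zero on $[\mathfrak k,\mathfrak k]\cap\mathfrak t$, because the Levi form is non-zero. In the second, the center of $\mathfrak k$ lies in the isotropy algebra. So in both cases $\mathfrak g=[\mathfrak k,\mathfrak k]$ satisfies $\mathfrak g+\hat{\mathfrak l}=\mathfrak a$, and it defines the same germ.

If $\hat{\mathfrak q}=\mathfrak q$, the compact semisimple group generated by $\mathfrak g$ has an open orbit on $M$. It is then transitive, and $\pi_1(M)$ is finite. ∎

## 6. CR equivalence and automorphism groups

In this section $M$ is a simply connected, finitely non-degenerate, compact homogeneous CR hypersurface. Then $A=\operatorname{Aut}^0M$ is a Lie group [6].

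By Theorems 1.3 and 1.2, $A$ contains a transitive compact semisimple group $G$. With respect to any such $G$, the manifold is either $M(\mathfrak g,\vartheta)$, which we call *standard*, or $M_t(\mathfrak g,\gamma)$. Put $F=G^{\mathbb C}/P_\Pi$, where $\Pi=S\cap\vartheta^\perp$ or $S\cap\gamma^\perp$.

By §2.1, the infinitesimal automorphisms commuting with $G$ are the multiples of the generator $R$ of the circle action in the standard case. In the other case there are none.

### 6.1 Maximal compact groups

We follow the strategy of [3], which rests on Onishchik's theorem [21]. That theorem says that $\mathfrak{aut}(F)=\mathfrak g^{\mathbb C}$ unless $F$ has a factor $C_n/P_1$, $B_n/P_n$ or $G_2/P_1$. For such a factor, the simple ideal is replaced by $A_{2n-1}$, $D_{n+1}$ or $B_3$ respectively. So $\mathfrak{aut}(F)=\mathfrak g^{\mathbb C}$ exactly when the data are maximal.

A multiple of a fundamental weight has full support in its simple ideal. Table 1 then shows that $\gamma$ fails to be maximal only in rows 8 and 9 with $S_\gamma=S$, as stated in §1.

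**Lemma 6.1.** *Let $G\subset G'\subset A$ be compact connected semisimple transitive groups. Then $M$ is standard for $G$ if and only if it is standard for $G'$, and the two flag manifolds coincide. In particular, $G=G'$ if the data for $G$ are maximal.*

*Proof.* If $M$ is standard for $G'$, the circle action commutes with $G$. So $M$ is standard for $G$, and both flag manifolds equal $M/S^1$.

Suppose $M$ is not standard for $G'$, and let $X',Y',\Sigma'$ be as in Lemma 3.3. The group $G$ is transitive on a principal $G'$-orbit, hence on every $G'$-orbit. The connected set $X'\setminus\Sigma'$ lies in one open $G^{\mathbb C}$-orbit. This orbit contains $\Sigma'$, since otherwise $\Sigma'$ would be a complex submanifold, and so $G'^{\mathbb C}$-invariant.

Thus $G^{\mathbb C}$ is transitive on $X'$, and one of its isotropy algebras is the CR algebra $\mathfrak q$ for $G$. At points of $\Sigma'$ we get conjugates of $\mathfrak q$ with $c>1$. So $\mathfrak q$ is not standard, and $X'\to X$ is a finite covering.

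As in the proof of Lemma 3.3(2), the limits of isotropy algebras at $Y'$ and at $Y$ are standard, and their normalizers are the isotropy algebras of $Y'$ and of $Y$. These limits are the same, so $Y'\cong Y=F$. ∎

*Proof of Theorem 1.4.* Take for $G$ the semisimple part of a maximal compact subgroup of $A$. Its data are maximal, since otherwise a larger compact semisimple group would act on $M$:

- In the standard case, a compact form of $\operatorname{Aut}(F)$ containing $G$ acts, after passing to a cover, on the line bundle. It preserves the invariant metric, which is unique up to scale.
- In rows 8 and 9, the groups $SO_8$ and $SO_7$ act on the sphere bundles in $TS^7$ and $TS^6$.

Conversely, for maximal data, Lemma 6.1 and the description of the invariant vector fields show that $G\cdot S^1$, respectively $G$, is a maximal compact subgroup of $A$.

Maximal compact subgroups are conjugate. So a CR equivalence can be adjusted to carry $G$ to $G'$ and base point to base point. It then gives an isomorphism $\mathfrak g\to\mathfrak g'$ carrying $\mathfrak q$ to $\mathfrak q'$. Modulo inner automorphisms, this comes from an isomorphism of Dynkin diagrams. By Theorem 1.2(1), it takes $\vartheta$ to $\pm\vartheta'$, or $\gamma$ to $\gamma'$.

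A diagram automorphism of $S_\gamma$ fixing $\gamma$ acts with finite order on the orbit space of $X_0$. That space is a half-open interval, so the action is trivial. Hence $t=t'$.

The converse holds because a simply connected homogeneous CR manifold is determined by its CR algebra. ∎

### 6.2 Proof of Theorem 1.5

Assume that the data are maximal. From now on $\mathfrak q\subset\mathfrak a^{\mathbb C}$ is the CR algebra for the full group $A$.

*Step 1: if $N(\mathfrak q)\ne\mathfrak q$, then $A=G\cdot S^1$.*

By (2.1) there is a non-zero $A$-invariant infinitesimal automorphism. So $M$ is standard and $A$ commutes with $R$. Hence $A$ preserves the form $\theta$ with $\ker\theta=\mathcal D$ and $\theta(R)=1$. It acts holomorphically on $F$, preserving the curvature $d\theta$.

A vertical field $fR$ preserves $\theta$ only if $f$ is constant. So $\mathfrak a/\mathbb RR$ lies between $\mathfrak g$ and $\mathfrak{aut}(F)=\mathfrak g^{\mathbb C}$. It therefore equals $\mathfrak g+i\mathfrak g_1$ for an ideal $\mathfrak g_1\subset\mathfrak g$.

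If $\mathfrak g_1\neq0$, choose a simple root $\alpha$ of $\mathfrak g_1$ with $(\vartheta,\alpha)\ne0$. The flow of $[E_\alpha,E_{-\alpha}]\in i\mathfrak g_1$ fixes the origin of $F$. It dilates the complex line $\mathbb CE_{-\alpha}$, on which the curvature is non-zero. This is a contradiction.

We may now assume that $N(\mathfrak q)=\mathfrak q$ and that $A$ is not compact.

*Step 2: $\mathfrak a$ is simple and $\mathfrak q$ is parabolic.*

By Lemma 5.1 and effectiveness, $\mathfrak a$ is semisimple, and we may assume $\mathfrak e+\mathfrak u\subset\mathfrak a_o$. Write $\mathfrak q+\bar{\mathfrak q}=Z^\perp$ for the Killing form, with $Z\in\mathfrak a$. An ideal contained in $Z^\perp$ would lie in $\hat{\mathfrak q}=\mathfrak q$ and act trivially. So $Z$ has a non-zero component in each simple ideal.

The line $\mathbb RZ$ is $\mathfrak a_o$-invariant. So $Z$ is killed by $\mathfrak u$ and is a weight vector for $\mathfrak e$. Its component in a non-compact ideal lies in the highest restricted root space of that ideal, and no other component has the same weight. Hence $\mathfrak a$ is simple, and $Z$ lies in the highest restricted root space.

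Let $\mathfrak m$ be the centralizer of $\mathfrak e$ in $\mathfrak k$. Then $\mathfrak m\subset Z^\perp$. Taking zero weight spaces for $\mathfrak e$, we see that the algebraic subalgebra $\mathfrak q\cap\mathfrak m^{\mathbb C}$ has $c=0$ in $\mathfrak m^{\mathbb C}$. So it contains a Borel subalgebra of $\mathfrak m^{\mathbb C}$. Together with $(\mathfrak e+\mathfrak u)^{\mathbb C}$, this gives a Borel subalgebra of $\mathfrak a^{\mathbb C}$ inside $\mathfrak q$.

Thus $M$ finitely covers a compact hypersurface orbit $O$ in the flag manifold $\mathcal X=A^{\mathbb C}/Q$. The center of $A$ acts by deck transformations, so it is finite.

*Step 3: $\mathfrak a$ is of Hermitian type.*

Otherwise the maximal compact subgroup is semisimple. Then it equals $G$, and $M$ is not standard.

The hypersurface $O$ separates the simply connected manifold $\mathcal X$. By Wolf [25], there are finitely many $A$-orbits, and each open one contains a complex $G$-orbit. So each side of $O$ contains a complex $G$-orbit.

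The open $G^{\mathbb C}$-orbit through $O$ covers $X$. It therefore contains a further singular $G$-orbit, lying over $\Sigma$, which is not complex. But an action of cohomogeneity one has at most two singular orbits.

*Step 4: the list.*

In Hermitian type the highest restricted root has multiplicity one. Use the maximally split Cartan subalgebra and the Borel subalgebra of Step 2. The highest root $\mu$ of $\mathfrak a^{\mathbb C}$ is then real, and $Z$ is a root vector for $\mu$. So $\mathfrak q+\bar{\mathfrak q}$ omits only the root $-\mu$.

Every proper parabolic subalgebra containing $\mathfrak q$ also omits $-\mu$, and so lies in $\hat{\mathfrak q}=\mathfrak q$. Hence $\mathfrak q$ is the maximal parabolic subalgebra defined by one node $\alpha$.

Let $\mathfrak a=\mathfrak a_{-2}+\dots+\mathfrak a_2$ be the grading by the coroot of $\mu$. Here $\mathfrak a_{-1}\neq0$, since $\dim M>1$. The roots of degree one come in pairs $\{\delta,\mu-\delta\}$. The algebra $\mathfrak q$ cannot contain the negatives of both members of a pair. It contains at least half of $\mathfrak a_{-1}^{\mathbb C}$, because $\mathfrak a_{-1}^{\mathbb C}\subset\mathfrak q+\bar{\mathfrak q}$. So it contains the negative of exactly one member of each pair.

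Consequently, the coefficient of $\alpha$ in a root of degree one is either $0$ or its coefficient $m$ in $\mu$. Summing the simple roots along a shortest path from $\alpha$ to a node of degree one gives such a root with coefficient $1$. Thus $m=1$.

If $\alpha$ has degree one, there must be a second node of degree one. So the type is $A_n$ and $\alpha$ is an end node. This is the first row of Table 2.

Otherwise $\alpha$ is a root of a simple ideal $\mathfrak i$ of $\mathfrak a_0$. The possibilities are as follows.

| $\mathfrak a$ | $[\mathfrak a_0,\mathfrak a_0]$ |
|---|---|
| $\mathfrak{su}(p,q)$ | $\mathfrak{su}(p-1,q-1)$ |
| $\mathfrak{sp}_{2n}(\mathbb R)$ | $\mathfrak{sp}_{2n-2}(\mathbb R)$ |
| $\mathfrak{so}(2,n)$, $n\ge5$ | $\mathfrak{sl}_2(\mathbb R)+\mathfrak{so}(n-2)$ |
| $\mathfrak{so}^*(2n)$, $n\ge5$ | $\mathfrak{su}(2)+\mathfrak{so}^*(2n-4)$ |
| $\mathfrak e_{6(-14)}$ | $\mathfrak{su}(1,5)$ |
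| $\mathfrak e_{7(-25)}$ | $\mathfrak{so}(2,10)$ |

So $\mathfrak i$ is compact or Hermitian. If it were Hermitian, its highest root would be real and would involve $\alpha$. The negative of that root would be a second root omitted by $\mathfrak q+\bar{\mathfrak q}$. Hence $\mathfrak i$ is compact.

The nodes with $m=1$ in a compact ideal are the interior nodes for $\mathfrak{su}(1,n)$, the spin nodes for $\mathfrak{so}(2,2m)$, and the first node for $\mathfrak{so}^*(2n)$. These give the other three rows of Table 2.

*Step 5: the converse.*

The closed orbits in the four rows consist, respectively, of:

- the null lines in $\mathbb C^p\oplus\mathbb C^q$;
- the degenerate $k$-planes in $\mathbb C\oplus\mathbb C^n$;
- the maximal isotropic subspaces of $\mathbb C^2\oplus\mathbb C^{2m}$, in one family, which contain a real null plane;
- the points $[u:w]\in\mathbb P(\mathbb C^n\oplus\mathbb C^{n*})$ with $w(u)=0$ and $|u|=|w|$.

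In the first and last cases, project to the two summands. In the second and third, intersect with and project to the second summand. This exhibits each orbit as the unit circle bundle over $F$ with the weight $\vartheta$ listed in Table 2. These weights are primitive, so the orbits are the simply connected manifolds $M(\mathfrak g,\vartheta)$.

Their automorphism groups are non-compact, so by Steps 1–4 each automorphism algebra is one of those in Table 2. By Theorem 1.4, the entries of the table are pairwise inequivalent, apart from the duality $k\leftrightarrow n+1-k$. So each automorphism algebra is the one listed. The nullities follow from Lemma 3.1. ∎
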